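# Squarefree binomial coefficients and rational points close to a curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that if $\binom nk$ is squarefree, then $\min(k,n-k)<\exp(C\sqrt{\log n})$. This improves the bound $\exp\big(C(\log n)^{2/3}(\log\log n)^{1/3}\big)$ of Granville and Ramaré. More generally, for fixed $a\ge1$ and $\varepsilon>0$, every binomial coefficient outside an edge region of this shape is exactly divisible by $p^a$ for at least $\min(k,n-k)^{1/a-\varepsilon}$ primes $p$.

## § 1. Introduction

In 1996, Granville and Ramaré [6] proved that the squarefree entries of Pascal's triangle stay close to its edges. If $n$ is large, $k\le n/2$ and $\binom nk$ is squarefree, then
$$k<\exp\big(C(\log n)^{2/3}(\log\log n)^{1/3}\big).\tag{1.1}$$
They also showed that $k$ can be as large as a constant times $(\log n)^2$, and conjectured that one always has
$$k\ll(\log n\log\log n)^2.\tag{1.2}$$
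To our knowledge, (1.1) has remained the best result towards (1.2).

The problem goes back to the conjecture of Erdős (see [2, p. 71]) that $\binom{2k}k$ is never squarefree for $k>4$. Sárközy [13] proved this for large $k$, and the remaining cases were settled in [6] and by Velammal [16]. Divisibility by higher prime powers was studied by Sander [11, 12] and by Erdős and Kolesnik [3], and powerful binomial coefficients by Granville [5].

The usual method is to show that the fractional parts of $n/p^j$ are equidistributed as $p$ runs over the primes of a given size $P$. Vinogradov's estimates do this only when $\log n$ is below about $(\log P)^{3/2}$, which explains the exponent $2/3$ in (1.1). The same exponent appears, for the same reason, in the work of Matomäki, Radziwiłł, Shao, Tao and Teräväinen [10] on Singmaster's conjecture and in that of Bui, Naprienko, Pratt and Zaharescu [1]. The authors of [10] note that they cannot relax the restriction on their exponential sums even under the Riemann hypothesis.

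In one related problem this range has been passed. Konyagin [8] showed that $\binom nk$ has a prime factor $p\le k$ whenever $2k\le n\le\exp(c\log^2k)$ and $k$ is large. Van Doorn and Tang [15] recently adapted his argument to a problem of Erdős on consecutive integers. These proofs work in one explicit interval, where the absence of the desired prime factors would put too many rational points close to a hyperbola. The input is an upper bound for the number of such points, so equidistribution is not needed.

We show that an upper bound of this kind is enough to control the exact power of $p$ dividing $\binom nk$. In particular, we replace (1.1) by
$$k<\exp\big(C\sqrt{\log n}\big).\tag{1.3}$$
The conjecture (1.2) remains open. The precise statements are in § 3.

The new ingredient is a set of integers $t$ for which $k/t,\dots,k/t^a$ all lie just below integers, at distances that decrease geometrically. This property survives both short translations of $t$ and division of $t$ by a small factor. The first fact lets us apply Konyagin's method inside the set, although the set is sparse. The second lets us pass from a positive proportion of its elements to primes. Exponential sums are needed only for phases of polynomial size, where van der Corput's method suffices.

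**Notation.** The letter $p$ denotes a prime, and $p^a\,\|\,m$ means that $p^a\mid m$ and $p^{a+1}\nmid m$. We write $[x]$, $\{x\}$ and $\|x\|$ for the integer part of $x$, its fractional part and its distance to the nearest integer. We put $e(x)=\exp(2\pi ix)$, and $m\sim M$ means $M\le m<2M$. The cardinality of a finite set $\mathcal A$ is $|\mathcal A|$, and the length of an arc $I\subset\mathbb R/\mathbb Z$ is $|I|$.

## § 2. Carries in base $p$

Let $1\le k\le n$ and $a\ge1$ be integers. By Legendre's formula, the exponent of $p$ in $\binom nk$ is $\sum_{j\ge1}\gamma_j(p)$, where
$$\gamma_j(p):=\Big\{\frac k{p^j}\Big\}+\Big\{\frac{n-k}{p^j}\Big\}-\Big\{\frac n{p^j}\Big\}=\begin{cases}1&\text{if }\{n/p^j\}<\{k/p^j\},\\0&\text{otherwise.}\end{cases}\tag{2.1}$$
These are the carries in Kummer's theorem.

**Lemma 2.1.** *If $\gamma_1(p)=\dots=\gamma_a(p)=1$ and*
$$\{n/p^{a+1}\}\ge k/p^{a+1},\tag{2.2}$$
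*then $p^a\,\|\,\binom nk$.*

*Proof.* By (2.2), the least non-negative residue of $n$ modulo $p^{a+1}$ is at least $k$. The same is then true modulo $p^j$ for every $j>a$. Hence $\gamma_j(p)=0$ for these $j$. $\square$

The next lemma gives the two stability properties mentioned in the introduction.

**Lemma 2.2.** *Let $0<\delta<1$, and let $t\ge1/\delta$ be an integer such that*
$$\{k/t^j\}\ge1-\delta^j\quad(1\le j\le a),\qquad k/t^{a+1}\le\delta^{a+1}.\tag{2.3}$$

(i) *For all integers $j\ge1$ and $0\le h\le1/(2\delta)$, we have $\|k/(t-h)^j\|\le(2\delta)^j$.*

(ii) *Suppose that $t=wp$, where $w<1/\delta$ is an integer. Then either $p^a\,\|\,\binom nk$, or there are integers $v$ and $1\le j\le a+1$ such that*
$$\Big|\frac n{t^j}-\frac v{w^j}\Big|\le\delta.\tag{2.4}$$

*Proof.* Since $1/t\le\delta$, the hypothesis gives $\|k/t^j\|\le\delta^j$ for every $j\ge1$. In (i) we have $h\le t/2$, so
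$$\frac k{(t-h)^j}=\sum_{i\ge0}\binom{j+i-1}{i}h^i\,\frac k{t^{j+i}}.$$
The coefficient of $k/t^{j+i}$ is a non-negative integer. Therefore
$$\Big\|\frac k{(t-h)^j}\Big\|\le\sum_{i\ge0}\binom{j+i-1}{i}h^i\delta^{j+i}=\frac{\delta^j}{(1-h\delta)^j}\le(2\delta)^j.$$

For (ii), let $j\le a$ and write $k/t^j=m-\xi$ with $m\in\mathbb Z$ and $0<\xi\le\delta^j$. Multiplying by $w^j$ and using $w\delta<1$, we get
$$\{k/p^j\}\ge1-(w\delta)^j.$$
We also have $k/p^{a+1}\le(w\delta)^{a+1}$.

Suppose that $p^a$ does not divide $\binom nk$ exactly. By Lemma 2.1, either $\gamma_j(p)=0$ for some $j\le a$, or (2.2) fails. In the first case $\{n/p^j\}\ge1-(w\delta)^j$. In the second case $\{n/p^{a+1}\}<(w\delta)^{a+1}$. Thus $|n/p^j-v|\le(w\delta)^j$ for some $v\in\mathbb Z$ and some $j\le a+1$. Division by $w^j$ gives (2.4). $\square$

## § 3. Prime powers dividing binomial coefficients

Our main result is the following.

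**Theorem 1.** *Let $a\ge1$ be an integer and let $\varepsilon>0$. There is a constant $C=C(a,\varepsilon)$ such that, for all positive integers $n$ and $k$ with*
$$\exp\big(C\sqrt{\log n}\big)\le k\le n/2,\tag{3.1}$$
*we have*
$$\Big|\Big\{p\le k^{1/a}\ :\ p^a\,\Big\|\,\binom nk\Big\}\Big|\ge k^{1/a-\varepsilon}.\tag{3.2}$$

Theorem 1 is deduced in § 6 from Propositions 3 and 4. The exponent $1/a$ on the right of (3.2) cannot be increased, even if primes of every size are counted, since $p^a\mid\binom{2k}k$ implies $p^a\le2k$.

Using the symmetry $\binom nk=\binom n{n-k}$, we obtain (1.3) as the case $a=2$ of the next statement.

**Corollary 1.** *For every $a\ge2$ there is a constant $C_a$ with the following property. If $n\ge2$, $0\le k\le n$ and $\binom nk$ is not divisible by the $a$-th power of any prime, then*
$$\min(k,n-k)<\exp\big(C_a\sqrt{\log n}\big).$$
*In particular, the $n$-th row of Pascal's triangle has $O\big(\exp(C_2\sqrt{\log n})\big)$ squarefree entries.*

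An integer is called powerful if no prime divides it exactly once. The case $a=1$ of Theorem 1 gives the same conclusion for these.

**Corollary 2.** *There is an absolute constant $C$ such that, if $n\ge2$, $0\le k\le n$ and $\binom nk$ is powerful, then $\min(k,n-k)<\exp(C\sqrt{\log n})$.*

*Remark 1.* The range (3.1) can be written as $2k\le n\le\exp(c\log^2k)$. Up to the value of $c$, this is the range in which Konyagin [8] finds one prime factor $p\le k$, and no longer range is known for that weaker conclusion (see [15]). Extending Theorem 1 to $\log k=o(\sqrt{\log n})$, for any one value of $a$, would therefore also improve Konyagin's theorem.

## § 4. Exponential sums and distribution modulo one

We consider phases
$$f(x)=\sum_{j=1}^Jb_jx^{-j}\qquad(b_j\in\mathbb R),\tag{4.1}$$
and call $\max_j|b_j|X^{-j}$ the *size of $f$ at scale $X$*. Sums over primes with such phases were estimated by Sander [11], and in two-term cases in [10]. We need only sizes bounded by a fixed power of the scale. The results of this section are of a standard type, and we include proofs in order to have the uniformity required later.

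We use van der Corput's derivative test ([14, Theorems 5.9, 5.11 and 5.13]). Let $q\ge2$ and $Q=2^{q-1}$. If $f$ is real and smooth and $0<\nu\le|f^{(q)}|\le h\nu$ on an interval $I$ of length $Y\ge1$, then
$$\sum_{m\in I}e(f(m))\ll_q h^{2/Q}Y\nu^{1/(2Q-2)}+Y^{1-2/Q}\nu^{-1/(2Q-2)}.\tag{4.2}$$

**Lemma 4.1.** *Let $J,A\ge1$. There is $\kappa=\kappa(J,A)>0$ with the following property. If $X\ge1$ and the size $F$ of $f$ at scale $X$ satisfies $1\le F\le X^A$, then for every interval $I\subset[X,2X]$,*
$$\sum_{m\in I}e(f(m))\ll_{J,A}XF^{-\kappa}.$$

*Proof.* Let $q\ge2$ be the least integer with $F\le X^{q-1/2}$, so that $q\le A+2$. Put $Q=2^{q-1}$ and $\nu=FX^{-q}$. For $1\le y\le2$ we have
$$f^{(q)}(Xy)=\nu y^{-q}G(1/y),$$
where $G$ is a polynomial of degree at most $J$. Its coefficients are $O(1)$, and one of them has modulus at least $1$.

Let $0<\xi\le1$. The set of $z\in[\frac12,1]$ with $|G(z)|<\xi$ is a union of $O(1)$ intervals. If its measure is $\ell>0$, it contains $J+1$ points at mutual distances $\gg\ell$. Lagrange interpolation at these points gives $1\ll\xi\ell^{-J}$, so $\ell\ll\xi^{1/J}$.

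After discarding $O(X\xi^{1/J}+1)$ terms, we are therefore left with $O(1)$ intervals of length at least $1$ on which $\xi\nu\ll|f^{(q)}|\ll\nu$. By (4.2), the sum is
$$\ll X\xi^{1/J}+1+\xi^{-1}\big(X\nu^{1/(2Q-2)}+X^{1-2/Q}\nu^{-1/(2Q-2)}\big).$$
Since $\nu\le X^{-1/2}$, the first term in the bracket is at most $X^{1-1/(4Q)}$. If $q=2$, the second term equals $XF^{-1/2}$. If $q\ge3$, then $\nu>X^{-3/2}$ and $Q\ge4$, so the second term is at most $X^{1-1/Q}$.

As $X\ge F^{1/A}$, the bracket is $\ll XF^{-c}$ with $c=1/(2^{A+3}A)$. Taking $\xi=F^{-c/2}$ proves the lemma with $\kappa=c/(2J)$. $\square$

**Lemma 4.2.** *Let $J,A\ge1$ and $\beta>0$. There is $\kappa=\kappa(J,A,\beta)>0$ with the following property. If $P\ge2$ and the size $F$ of $f$ at scale $P$ satisfies $P^\beta\le F\le P^A$, then*
$$\sum_{P<p\le2P}e(f(p))\ll_{J,A,\beta}P^{1-\kappa}.$$

*Proof.* We may assume that $P$ is large. By partial summation it suffices to save a power of $P$ in $\sum_{P<m\le P'}\Lambda(m)e(f(m))$, uniformly for $P'\le2P$. Vaughan's identity ([7, § 13.4]), with both parameters equal to $P^{1/3}$, splits this into $O(\log^2P)$ sums
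$$S=\sum_{l\sim L}\ \sum_{\substack{m\sim M\\P<lm\le P'}}\varphi_l\psi_m\,e(f(lm)).$$
Here $LM\asymp P$, $M\gg P^{1/3}$, and $\varphi_l,\psi_m\ll_\varepsilon P^\varepsilon$ for every $\varepsilon>0$. Moreover, either $\psi_m$ is identically $1$ or $\log m$ (type I), or $L\gg P^{1/3}$ (type II). Let $\kappa_0=\kappa(J,4A)$ be the constant of Lemma 4.1.

In a sum of type I, the function $x\mapsto f(lx)$ has the form (4.1) and has size $\asymp F$ at scale $M$. Lemma 4.1 and partial summation give $S\ll P^{1+2\varepsilon}F^{-\kappa_0}$.

For a sum of type II, the Cauchy–Schwarz inequality gives
$$|S|^2\ll P^{4\varepsilon}M\sum_{l_1,l_2\sim L}\Big|\sum_{m\in I(l_1,l_2)}e\big(f(l_1m)-f(l_2m)\big)\Big|,$$
where each $I(l_1,l_2)$ is a subinterval of $[M,2M]$. The inner phase has the form (4.1), with coefficients $b_j(l_1^{-j}-l_2^{-j})$. Its size at scale $M$ is thus $\asymp F|l_1-l_2|/L$. We estimate the inner sum trivially when $|l_1-l_2|\le LF^{-1/2}$, and by Lemma 4.1 otherwise. This gives
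$$|S|^2\ll P^{2+4\varepsilon}\big(L^{-1}+F^{-1/2}+F^{-\kappa_0/2}\big).$$
The lemma follows on taking $\varepsilon$ small enough. $\square$

**Proposition 1.** *Let $J,A\ge1$ and $\beta>0$. There is $\kappa=\kappa(J,A,\beta)>0$ with the following property. Let $P\ge2$, and let $\mathcal S$ be either the set of integers or the set of primes in $(P,2P]$. Let $\mathcal J$ be a non-empty subset of $\{1,\dots,J\}$. For each $j\in\mathcal J$, let $I_j\subset\mathbb R/\mathbb Z$ be an arc and let $x_j$ be a real number with*
$$P^\beta\le x_jP^{-j}\le P^A.$$
*Then*
$$\big|\{m\in\mathcal S\ :\ x_jm^{-j}\bmod1\in I_j\text{ for all }j\in\mathcal J\}\big|=|\mathcal S|\prod_{j\in\mathcal J}|I_j|+O_{J,A,\beta}(P^{1-\kappa}).$$

*Proof.* By the Erdős–Turán–Koksma inequality ([4, Theorem 1.21]), the error is
$$\ll_J\frac{|\mathcal S|}P+\sum_{\substack{\mathbf h\in\mathbb Z^{\mathcal J}\\0<\max|h_j|\le P}}\ \prod_{j\in\mathcal J}\frac1{1+|h_j|}\,\Big|\sum_{m\in\mathcal S}e\Big(\sum_{j\in\mathcal J}\frac{h_jx_j}{m^j}\Big)\Big|.$$
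Every phase here has size between $P^\beta$ and $P^{A+1}$ at scale $P$. Lemma 4.1 or Lemma 4.2 applies, and the sum over $\mathbf h$ costs only a power of $\log P$. $\square$

## § 5. Rational points close to a curve

The results of this section are variants of Konyagin's theorem [8, Theorem 2], which also allows approximations by fractions with small denominators. The principle is his. We give a direct proof of the form that we need.

**Lemma 5.1.** *Let $r\ge1$, $N\ge2r$ and $W\ge1$ be integers, let $\delta>0$, and put $H=2^{7N}W^2$. Let $g$ be a real polynomial of degree at most $r$, and let $D$ be the constant $g^{(r)}$. Suppose that there is a set $\mathcal A$ of $2r$ integers in $[0,N)$ such that*
$$|g(\tau)-v_\tau/w_\tau|\le\delta\qquad(\tau\in\mathcal A)$$
*for some integers $v_\tau$ and $1\le w_\tau\le W$. Then there is an integer $h$ with*
$$1\le h\le H\qquad\text{and}\qquad\|hD\|\le H\delta.$$

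*Proof.* Let $\mathcal I_d$ be the group of integer-valued polynomials of degree less than $d$. It has the basis $\binom Xi$, $0\le i<d$. For $\tau\in\mathcal A$ we have
$$\sum_{i\ge0}\binom\tau i=2^\tau\le2^N.\tag{5.1}$$
Evaluation on $\mathcal A$ maps $\mathcal I_{2r}$ isomorphically onto a sublattice $\Gamma$ of $\mathbb Z^{\mathcal A}$. The index of $\Gamma$ is the modulus of the determinant of the matrix with entries $\binom\tau i$, which is at most $2^{2rN}$ by (5.1). Hence the index of $\Gamma$ in
$$\Gamma':=\prod_{\tau\in\mathcal A}w_\tau^{-1}\mathbb Z$$
is at most $(2^NW)^{2r}=M^r$, where $M:=4^NW^2$.

Consider the homomorphism $\mathcal I_r\to\Gamma'/\Gamma$ that sends $Q$ to the class of $(Q(\tau)v_\tau/w_\tau)_{\tau\in\mathcal A}$. There are $(M+1)^r$ elements of $\mathcal I_r$ with all coordinates in $\{0,\dots,M\}$, so two of them have the same image. Their difference is a polynomial
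$$Q=\sum_{i=0}^dc_i\binom Xi,\qquad d<r,\quad c_i\in\mathbb Z,\quad|c_i|\le M,\quad c_d\ne0,$$
for which there is $R\in\mathcal I_{2r}$ with $R(\tau)=Q(\tau)v_\tau/w_\tau$ on $\mathcal A$.

The polynomial $E:=Qg-R$ has degree less than $2r$, and (5.1) gives $|E(\tau)|\le2^NM\delta$ on $\mathcal A$. If $\tau_0<\dots<\tau_{2r-1}$ are the elements of $\mathcal A$, then $\prod_{l\ne i}|\tau_i-\tau_l|\ge i!\,(2r-1-i)!$. Lagrange interpolation therefore gives, for $0\le x\le N$,
$$|E(x)|\le2^NM\delta\sum_{i=0}^{2r-1}\frac{N^{2r-1}}{i!\,(2r-1-i)!}=2^NM\delta\,\frac{(2N)^{2r-1}}{(2r-1)!}\le2^{4N}M\delta.\tag{5.2}$$
In the last step we bounded the fraction by $\exp(2N)\le8^N$.

Let $\Delta$ be the forward difference operator and put $s=d+r$, so that $s<N$. The polynomial $Qg$ has degree at most $s$, and its coefficient of $X^s$ is $c_dD/(d!\,r!)$. Thus
$$\Delta^sE(0)=\binom src_dD-\Delta^sR(0),\qquad\Delta^sR(0)\in\mathbb Z.$$
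By (5.2), we have $|\Delta^sE(0)|\le2^{5N}M\delta=H\delta$. The integer $h=\binom sr|c_d|$ satisfies $1\le h\le2^NM\le H$, so it has the required properties. $\square$

For a positive integer $n$, an integer $j\ge1$ and $0<\delta<1$, define
$$\mathcal E_j(\delta):=\Big\{t\ge1\ :\ \Big|\frac n{t^j}-\frac vw\Big|\le\delta\text{ for some }v,w\in\mathbb Z\text{ with }1\le w\le\delta^{-1/16}\Big\},\tag{5.3}$$
where $t$ runs over the integers. We now show that this set has small density in every short progression with a suitable common difference.

**Proposition 2.** *Let $j,L\ge1$ be integers and let $0<\sigma\le\frac12$. Suppose that $K\ge K_0(j,L,\sigma)$, that $\delta=K^{-\sigma}$, and that*
$$K^{j+2/\sigma}\le n\le\exp\Big(\frac{\sigma}{400L}\log^2K\Big).\tag{5.4}$$
*Then there are positive integers $\lambda$ and $N$, with $\lambda N\le1/(2\delta)$, such that for every integer $t\in[K/2,2K]$,*
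$$\big|\{0\le\tau<N\ :\ t+\lambda\tau\in\mathcal E_j(\delta)\}\big|\le N/L.$$

*Proof.* We first choose the degree and the common difference. Put $u=\log n/\log K$ and
$$D_0:=nK^{-j},\qquad D_r:=j(j+1)\cdots(j+r-1)\,nK^{-j-r}\quad(r\ge1).$$
Let $r_0=\lceil2u\rceil$. For large $K$ we have $j+r_0\le K^{1/2}$, so
$$D_{r_0}\le K^{u-j-r_0/2}\le K^{-1}\le\delta^{1/2}.$$
Let $r\ge0$ be the least integer with $D_r\le\delta^{1/2}$. Then $r\le r_0\le3u$. On the other hand, (5.4) gives $1>D_r\ge K^{2/\sigma-r}$, so $r>2/\sigma$. The minimality of $r$ now gives $D_r\ge D_{r-1}/K>\delta^{1/2}/K$.

Let $\lambda\ge1$ be the largest integer with $D_r\lambda^r\le\delta^{1/2}$. Then $\lambda^r<K$, and hence
$$\lambda\le\delta^{-1/2},\qquad2^{-r}\delta^{1/2}\le D_r\lambda^r\le\delta^{1/2}.\tag{5.5}$$
Put $N=2Lr$. By (5.4), we have $8N\le48Lu\le\frac18\sigma\log K$, so
$$2^{8N}\le\delta^{-1/8}.\tag{5.6}$$
In particular $\lambda N\le\delta^{-5/8}\le1/(2\delta)$ for large $K$.

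Now fix an integer $t\in[K/2,2K]$. Let $f(x)=n(t+\lambda x)^{-j}$, and let $g$ be its Taylor polynomial of degree $r$ at $0$. The constant $D=g^{(r)}$ satisfies $|D|=D_r\lambda^r(K/t)^{j+r}$. Since $2r\le N$, it follows from (5.5) that
$$2^{-j-N}\delta^{1/2}\le|D|\le2^{j+N}\delta^{1/2}.\tag{5.7}$$
For $x\ge0$ we have $|f^{(r+1)}(x)|\le|D|(j+r)\lambda/t$. By (5.5)–(5.7), for $0\le x\le N$ and large $K$,
$$|f(x)-g(x)|\le\frac{|D|(j+r)\lambda}t\cdot\frac{N^{r+1}}{(r+1)!}\le\frac{2^{j+1}(j+r)\,2^{3N}}K\le\delta.$$

Suppose that $t+\lambda\tau\in\mathcal E_j(\delta)$ for at least $2r=N/L$ integers $\tau\in[0,N)$. We apply Lemma 5.1 with $W=[\delta^{-1/16}]$ and with $2\delta$ in place of $\delta$. By (5.6), the number $H$ in that lemma satisfies
$$2^NH\le\delta^{-1/4}.$$
We obtain an integer $h$ with $1\le h\le H$ and $\|hD\|\le2H\delta$.

By (5.7), we have $h|D|\le2^j\delta^{1/4}<\frac12$, so $\|hD\|=h|D|\ge|D|$. The lower bound in (5.7) then gives
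$$\delta^{-1/2}\le2^{j+1}\,2^NH\le2^{j+1}\delta^{-1/4},$$
which is false for large $K$. $\square$

## § 6. Primes with prescribed carries

From now on we fix an integer $a\ge1$ and a real number $0<\theta\le\frac12$. We put
$$K:=k^{1/(a+\theta)},$$
so that
$$K^\theta\le kK^{-j}\le K^a\quad(1\le j\le a),\qquad kK^{-a-1}\le K^{-1/2}.\tag{6.1}$$
Let $\Pi(n,k)$ be the number of primes $p\le2K$ with $p^a\,\|\,\binom nk$. We treat separately the cases where $n$ is larger or smaller than a fixed power of $K$. The first is the main case.

**Proposition 3.** *There are constants $A\ge a+1$, $c>0$ and $K_1$, depending only on $a$ and $\theta$, such that*
$$\Pi(n,k)\ge K^{1-\theta}$$
*whenever $K\ge K_1$ and $K^A\le n\le\exp(c\log^2K)$.*

The second case needs only equidistribution, in the manner of [3, 6, 11].

**Proposition 4.** *Let $A\ge1$. If $K\ge K_2(a,\theta,A)$ and $2k\le n\le K^A$, then*
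$$\Pi(n,k)\ge2^{-a-1}K/\log K.$$

*Proof of Theorem 1.* Take $\theta=\frac12\min(\varepsilon,1)$, and let $A$ and $c$ be given by Proposition 3. Condition (3.1) implies $\log n\ge C^2$, and hence $\log k\ge C^2$. So $K$ is as large as we wish when $C$ is large. Moreover,
$$\log K\ge\frac{C\sqrt{\log n}}{a+1},$$
so $n\le\exp(c\log^2K)$ as soon as $C\ge(a+1)c^{-1/2}$.

One of the two propositions therefore applies, and in either case $\Pi(n,k)\ge K^{1-\theta}$. Finally, $2K\le k^{1/a}$ for large $K$, and
$$\frac{1-\theta}{a+\theta}=\frac1a-\frac{(a+1)\theta}{a(a+\theta)}\ge\frac1a-2\theta\ge\frac1a-\varepsilon.$$
This proves (3.2). $\square$

*Remark 2.* To retain the range $n\le\exp(c\log^2K)$ in Proposition 2, we must keep $L$ bounded. The exceptional set may then have positive density, and could contain all the primes. For this reason we count integers $t=wp$ with a small cofactor $w$. Bounded weights which force a factorization and still have positive mean are also used for $\mathfrak B$-free numbers in short intervals; see Kowalski, Robert and Wu [9, §§ 6–7].

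## § 7. Proof of Proposition 3

Let $\kappa$ be admissible in Proposition 1 for $(J,A,\beta)=(a,2a,\theta)$. After decreasing it, we may assume that $\kappa\le\theta$. Define
$$\sigma:=\frac\kappa{4a(a+1)},\qquad\eta:=\frac\sigma{16(a+1)},\qquad C_0:=2^{1+a(a+3)/2},\qquad L:=\Big\lceil\frac{4(a+1)C_0}\eta\Big\rceil.$$
We prove the proposition with
$$A=a+1+2/\sigma,\qquad c=\sigma/(400L).$$
All these constants depend only on $a$ and $\theta$. Throughout this section, $K$ is sufficiently large in terms of them. Put
$$\delta:=K^{-\sigma},\qquad B:=K^\eta,\qquad\mu:=\prod_{j=1}^a\delta^j=K^{-\kappa/8},$$
and note that $B^{a+1}=\delta^{-1/16}$.

We use the two sets of integers
$$\begin{aligned}\mathcal T&:=\big\{K<t\le2K\ :\ \{k/t^j\}\ge1-\delta^j\text{ for }1\le j\le a\big\},\\\mathcal T^*&:=\big\{K/2<t\le2K\ :\ \|k/t^j\|\le(2\delta)^j\text{ for }1\le j\le a\big\}.\end{aligned}$$
They do not depend on $n$. Since $(a+1)\sigma\le\frac12$, it follows from (6.1) that every $t\in\mathcal T$ satisfies the hypotheses of Lemma 2.2.

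For $K<t\le2K$, define the weight
$$\rho(t):=\big|\{(w,p)\ :\ t=wp,\ 1\le w\le B\}\big|.$$
In any such factorization $p>K/B>B$, so $p$ is the largest prime factor of $t$. Hence
$$0\le\rho(t)\le1.\tag{7.1}$$
Let $\mathcal E$ be the union of the sets $\mathcal E_j(\delta)$ for $1\le j\le a+1$, and put
$$S:=\sum_{t\in\mathcal T\smallsetminus\mathcal E}\rho(t).$$

If $t=wp$ is counted by $S$, then $w<1/\delta$ and $w^j\le\delta^{-1/16}$ for all $j\le a+1$. As $t\notin\mathcal E$, the inequality (2.4) is impossible, and Lemma 2.2 (ii) gives $p^a\,\|\,\binom nk$. Each prime occurs with at most $B$ values of $w$. Therefore
$$\Pi(n,k)\ge S/B.\tag{7.2}$$
By (7.1),
$$S\ge S_1-S_2,\qquad S_1:=\sum_{t\in\mathcal T}\rho(t),\qquad S_2:=\sum_{j=1}^{a+1}|\mathcal T\cap\mathcal E_j(\delta)|.\tag{7.3}$$
We estimate $S_2$ from above and then $S_1$ from below.

**Lemma 7.1.** *We have $|\mathcal T^*|\le C_0\mu K$.*

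*Proof.* Apply Proposition 1 to the integers, with $x_j=k$ for $1\le j\le a$, at the scales $P=K/2$ and $P=K$. By (6.1), we have
$$P^\theta\le kP^{-j}\le(2K)^a\le P^{2a}$$
at both scales. The arcs have lengths $2(2\delta)^j$, whose product is $\frac12C_0\mu$. Thus
$$|\mathcal T^*|=\tfrac34C_0\mu K+O(K^{1-\kappa}).$$
Since $\mu=K^{-\kappa/8}$, the lemma follows. $\square$

**Lemma 7.2.** *We have $S_2\le\frac14\eta\mu K$.*

*Proof.* Fix $1\le j\le a+1$. Our choices of $A$ and $c$ ensure that (5.4) holds. Let $\lambda$ and $N$ be given by Proposition 2.

Consider the pairs of integers $(t,\tau)$ with $t\in\mathcal T\cap\mathcal E_j(\delta)$ and $0\le\tau<N$. For each pair we have $\lambda\tau\le1/(2\delta)\le K/2$. By Lemma 2.2 (i), the integer $t'=t-\lambda\tau$ belongs to $\mathcal T^*$.

For a given $t'\in\mathcal T^*$, Proposition 2 allows at most $N/L$ values of $\tau$ with $t'+\lambda\tau\in\mathcal E_j(\delta)$. Counting the pairs in two ways, we find
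$$N\,|\mathcal T\cap\mathcal E_j(\delta)|\le\frac NL\,|\mathcal T^*|.$$
Dividing by $N$, summing over $j$ and using Lemma 7.1, we obtain
$$S_2\le(a+1)C_0\mu K/L\le\tfrac14\eta\mu K.\qquad\square$$

**Lemma 7.3.** *We have $S_1\ge\frac12\eta\mu K$.*

*Proof.* Fix $w\le B$ and put $P=K/w$, so that $K^{1/2}\le P\le K$. Let $x_j=k/w^j$ for $1\le j\le a$. By (6.1),
$$P^\theta\le x_jP^{-j}=kK^{-j}\le P^{2a}.$$
We have $wp\in\mathcal T$ if and only if $P<p\le2P$ and $\{x_j/p^j\}\ge1-\delta^j$ for all $j\le a$. By Proposition 1, the number of such primes is
$$\mu\big(\pi(2P)-\pi(P)\big)+O(P^{1-\kappa}),$$
uniformly in $w$. Since $P^{-\kappa}\le K^{-\kappa/2}=\mu^4$, the prime number theorem shows that this is at least $\mu K/(2w\log K)$. We now sum over $w$ and use
$$\sum_{w\le B}\frac1w\ge\log B=\eta\log K.\qquad\square$$

Inserting Lemmas 7.2 and 7.3 into (7.3) gives $S\ge\frac14\eta\mu K$. By (7.2),
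$$\Pi(n,k)\ge\tfrac14\eta K^{1-\kappa/8-\eta}\ge K^{1-\theta},$$
because $\kappa/8+\eta\le\theta/2$ and $K$ is large. This proves Proposition 3. $\square$

## § 8. Proof of Proposition 4

Let $\mathcal S$ be the set of primes in $(K,2K]$, and let $\kappa'$ be admissible in Proposition 1 for the parameters $(a+1,A,\theta)$. If $x$ is one of $k$, $n-k$ and $n$, then $k\le x\le K^A$. By (6.1),
$$K^\theta\le xK^{-j}\le K^A\qquad(1\le j\le a).$$
Choose each of $x_1,\dots,x_a$ among these three numbers. We apply Proposition 1 with the arcs $I_j=(z_j,1)$ and integrate over $(z_1,\dots,z_a)\in[0,1]^a$. This gives
$$\sum_{p\in\mathcal S}\prod_{j=1}^a\Big\{\frac{x_j}{p^j}\Big\}=2^{-a}|\mathcal S|+O(K^{1-\kappa'}).$$
By (2.1), the product $\gamma_1(p)\cdots\gamma_a(p)$ expands into $3^a$ products of this shape. Their signs add up to $(1+1-1)^a=1$. Hence
$$\big|\{p\in\mathcal S\ :\ \gamma_1(p)=\dots=\gamma_a(p)=1\}\big|=2^{-a}|\mathcal S|+O(K^{1-\kappa'}).\tag{8.1}$$

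It remains to bound the number $R$ of primes $p\in\mathcal S$ for which (2.2) fails. Put $F=nK^{-a-1}$.

Suppose first that $F\ge K^\theta$. By (6.1), each prime counted by $R$ satisfies $\{n/p^{a+1}\}\le K^{-1/2}$. Proposition 1 with $\mathcal J=\{a+1\}$ gives
$$R\ll K^{1/2}+K^{1-\kappa'}.$$

Suppose now that $F<K^\theta$. For a prime counted by $R$, the integer $v=[n/p^{a+1}]$ satisfies
$$n-k<vp^{a+1}\le n,$$
so $1\le v\le K^\theta$. If two such primes $p<p'$ give the same $v$, then
$$(p'-p)K^a\le p'^{\,a+1}-p^{a+1}<k/v=K^{a+\theta}/v.$$
Each $v$ therefore arises from at most $1+K^\theta/v$ primes, and $R\ll K^\theta\log K$.

In both cases $R=o(K/\log K)$ as $K\to\infty$, uniformly in $n$. Lemma 2.1, (8.1) and the prime number theorem now give
$$\Pi(n,k)\ge\big(2^{-a}+o(1)\big)\frac K{\log K}.$$
This proves Proposition 4. $\square$
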